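\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Degenerate diffusion with drifts]{A short proof of continuity for \\ degenerate diffusion equations with $L^p_tL^q_x$ drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Hwang and Zhang on bounded nonnegative weak solutions of
\[
u_t=\Delta u^m+\nabla\cdot(Bu),\qquad m\ge1,\quad B\in L^p_tL^q_x .
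\]
Solutions are H\"older continuous in the subcritical region. In the critical region, if $B$ is divergence-free, their modulus of continuity is controlled by the local norms of $B$. The proof rests on one differential inequality for a Gaussian-weighted energy above a level that moves in time. It replaces the De Giorgi iterations, the logarithmic estimate and the expansion of positivity, and it serves both alternatives in both regions.
\end{abstract}

\maketitle

\section{Introduction}

Let $K_r=\{x\in\R^d:|x|<r\}$ and $Q_r=K_r\times(-r^2,0]$. We consider bounded nonnegative weak solutions of
\begin{equation}\label{PME}
u_t=\Delta u^m+\nabla\cdot(B(x,t)\,u)\quad\text{in }Q_1,\qquad m\ge 1,
\end{equation}
where
\begin{equation}\label{B}
B\in L^p_tL^q_x(Q_1),\qquad p,q\in(2,\infty],\qquad \sigma:=1-\frac2p-\frac dq\ge0 .
\end{equation}
A parabolic blow-up at scale $r$ multiplies the norm of the drift by $r^\sigma$. Accordingly, the region $\sigma>0$ is called \emph{subcritical} and the region $\sigma=0$ \emph{critical}. In the notation of Hwang and Zhang \cite{HZ}, $p=2\hat q_1$ and $q=2\hat q_2$.

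For $m=1$ the subcritical theory is classical \cite{Lieberman}, and critical divergence-free drifts are treated in \cite{NU}. For $m>1$ the method of intrinsic scaling goes back to DiBenedetto \cite{DB} and DiBenedetto and Friedman \cite{DF}. H\"older continuity for \eqref{PME} was proved in \cite{CHKK} under assumptions on both $B$ and $\nabla B$, and by Kim and Zhang \cite{KZ} for $p=\infty$ and $q>d+\frac4{d+2}$. Hwang and Zhang \cite{HZ} reached the whole subcritical region and also treated the critical one. Black \cite{Black} extended their subcritical result to more general diffusions and up to the boundary. These proofs use De Giorgi's iteration over level sets, together with a separate argument that shrinks the measure of a level set. The same is true of the streamlined approaches to degenerate equations in \cite{GSV,Liao}.

We prove the two main theorems of \cite{HZ} without either step.

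\begin{mainthm}\label{thmA}
Let $\sigma>0$, and let $u$ be a bounded nonnegative weak solution of \eqref{PME}. Then, after a change on a null set,
\[
|u(x,t)-u(x',t')|\le C\big(|x-x'|+|t-t'|^{1/2}\big)^\beta\quad\text{in }Q_{1/2}.
\]
Here $\beta\in(0,1)$ depends only on $m,d,p,q$, and $C$ depends also on $\|u\|_{L^\infty(Q_1)}$ and $\|B\|_{L^p_tL^q_x(Q_1)}$.
\end{mainthm}

For the critical region, put
\[
\varrho_B(r):=\sup_{x_0,t_0}\|B\|_{L^p_tL^q_x(((x_0,t_0)+Q_r)\cap Q_1)} .
\]
As in \cite{HZ}, we take $\varrho_B$ to be a modulus of continuity, that is, $\varrho_B(r)\to0$ as $r\to0$. This is automatic if $p<\infty$ or if $B$ is independent of $t$. For a general $B\in L^\infty_tL^d_x$ it is an assumption, on which the proof in \cite{HZ} also relies.

\begin{mainthm}\label{thmB}\leavevmode
\begin{enumerate}
\item[(a)] Let $\sigma=0$ and $\nabla\cdot B=0$. Every bounded nonnegative weak solution $u$ of \eqref{PME} is uniformly continuous in $Q_{1/2}$, with a modulus depending only on $m,d,p,q$, $\|u\|_{L^\infty(Q_1)}$ and $\varrho_B$.
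\item[(b)] Let $d\ge2$, $m\ge1$ and $(p,q)=(\infty,d)$. There are fields $B_n$, bounded in $L^d(\R^d)$ and with all $\varrho_{B_n}$ below one modulus of continuity, and uniformly bounded stationary solutions $u_n$ of \eqref{PME} with $B=B_n$, such that the $u_n$ have no common modulus of continuity.
\end{enumerate}
\end{mainthm}

Theorem \ref{critical} gives an explicit modulus in (a), and Remark \ref{rate} compares it with the one in \cite{HZ}.

Here is the idea. After rescaling, $w\in[0,1]$ solves $w_t=\Delta\Phi(w)$ up to a small drift, with $0\le\Phi'\le1$. We measure the part of $w$ above a level $c(t)$ in $L^2$ against the backward heat kernel, and let $c(t)$ rise from $k$ to $l$ while the kernel concentrates. This energy loses a Dirichlet term through the diffusion and an $L^1$ term through the motion of the level. By the logarithmic Sobolev inequality, the two losses together dominate the energy. As a result, if the Gaussian $L^2$ norm of $(w-k)_+$ is initially less than $\kappa(l-k)$, then $w\le l$ near the vertex. The constant $\kappa$ is positive in spite of the degeneracy, and this gives the first alternative. For levels near the maximum, $\Phi'$ is almost constant and $\kappa$ is close to $1$, and this gives the second.

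No regularity theorem for linear or degenerate equations is used. We quote only the inequalities of Gross and of Gagliardo and Nirenberg, the latter only in the critical region. The argument does use the form $\Delta\Phi(w)$ of the diffusion, and we make no claim about measurable coefficients.

Several ingredients come from earlier work. The intrinsic cylinders, the two alternatives and the truncation of $u^m$ are those of \cite{DB,DF,HZ}. Tilli \cite{Tilli} replaced De Giorgi's iteration by a differential inequality for elliptic equations. Ouyang and Silvestre \cite{OS} obtained upper bounds for the Boltzmann equation by truncating at a time-dependent level. Gaussian weights appear in Nash's work \cite{Nash} and in monotonicity formulas such as Struwe's \cite{Struwe}, and the passage from logarithmic Sobolev inequalities to sup bounds is due to Davies and Simon \cite{DS}, following Gross \cite{Gross}. What we have not found in the literature is their combination into one estimate that yields both alternatives.

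Section \ref{S2} collects the preliminaries. Section \ref{S3} contains the energy estimate and the pointwise bound that follows from it. Theorem \ref{thmA} is proved in Section \ref{S4} and Theorem \ref{thmB} in Section \ref{S5}.

\section{Preliminaries}\label{S2}

\subsection{Notation and useful inequalities}

We write $\|\cdot\|_q$ for the norm of $L^q_x$ and $\|\cdot\|_{p,q}$ for that of $L^p_tL^q_x$. Suprema and oscillations are essential ones, and an integral with no differential is taken in $x$. Let
\[
\Gamma(x,\tau)=(4\pi\tau)^{-d/2}e^{-|x|^2/4\tau},\qquad d\gamma=\Gamma(x,1)\,dx .
\]
The function $G=\Gamma(\cdot-x_0,\tau)$ is a probability density, and
\begin{equation}\label{gauss}
\int|x-x_0|^2G=2d\tau,\qquad |\nabla G|=\frac{|x-x_0|}{2\tau}\,G,\qquad \Delta G=\frac{|\nabla G|^2}{G}-\frac d{2\tau}\,G .
\end{equation}
For a nonnegative $y\in W^{1,2}(\R^d)$ with compact support, put
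\begin{equation}\label{SND}
S=\int yG,\qquad N=\Big(\int y^2G\Big)^{1/2},\qquad D=\int|\nabla y|^2G .
\end{equation}

\begin{theorem}[Logarithmic Sobolev inequality \cite{Gross}]
If $N>0$, then $\int y^2\log(y/N)\,G\le2\tau D$.
\end{theorem}

Since $\log s\ge a-e^{a-1}/s$ for all $s>0$ and $a\in\R$, it follows that
\begin{equation}\label{LSI}
aN^2\le 2\tau D+e^{a-1}NS\qquad\text{for every }a\in\R .
\end{equation}

\begin{theorem}[Gagliardo--Nirenberg inequality \cite{Nirenberg}]\label{GN}
If $2<q<\infty$ and $q\ge d$, then every $Z\in W^{1,2}(\R^d)$ satisfies
$\|Z\|_{2q/(q-2)}\le C(d,q)\,\|Z\|_2^{1-d/q}\|\nabla Z\|_2^{d/q}$.
\end{theorem}

\subsection{Weak solutions}

\begin{definition}
A bounded function $u\ge0$ is a \emph{weak solution} of \eqref{PME} if $u\in C((-1,0];L^1(K_1))$, $u^m\in L^2(-1,0;W^{1,2}(K_1))$, and the equation holds in distributions.
\end{definition}

By continuity in time, a bound on $u$ that holds almost everywhere in a cylinder holds almost everywhere on each of its time slices. The rescaled solutions will belong to the following class.

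\begin{definition}
Let $0<\ep\le\frac14$ and $\Omega=K_{2/\ep}$. Let $\Phi\in C^1([0,1])$ with $0\le\Phi'\le1$. An \emph{$\ep$-solution} is a function $w\in C([-1,0];L^1(\Omega))$, with $0\le w\le1$ and $\Phi(w)\in L^2(-1,0;W^{1,2}(\Omega))$, that solves
\begin{equation}\label{w}
w_t=\Delta\Phi(w)+\nabla\cdot F,\qquad F=(w+\mu)\,b,
\end{equation}
in distributions, where $\mu\in\R$, $b\in L^p_tL^q_x(\Omega\times(-1,0))$, and
\[
\|F\|_{p,q}\le\ep\quad\text{if }\sigma>0,\qquad\qquad \nabla\cdot b=0\ \text{ and }\ \|b\|_{p,q}\le\ep\quad\text{if }\sigma=0 .
\]
\end{definition}

If $w$ is an $\ep$-solution, then so is $1-w$, with $-\Phi(1-s)$ in place of $\Phi(s)$ and $-1-\mu$ in place of $\mu$.

\section{Energy estimate}\label{S3}

Put $\alpha=\sigma/4$ if $\sigma>0$, and $\alpha=1/4$ if $\sigma=0$. In either case $0<\alpha\le\frac14$. Fix $0<k<l<1$ and $0<\lambda<1$. Throughout this section $w$ is an $\ep$-solution whose $\Phi$ satisfies
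\begin{equation}\label{lambda}
\Phi(s)-\Phi(c)\ge\lambda(s-c)\qquad\text{for } k\le c\le l,\quad c\le s\le1 .
\end{equation}
This implies $\Phi'\ge\lambda$ on $[k,l]$, but allows $\Phi'$ to vanish elsewhere. The constants $C$ in this section depend only on $d,p,q,k,l,\lambda$.

\subsection{Weighted energy estimate}

Fix a vertex $(x_0,t_0)\in Q_\ep$. For $-1\le t<t_0$ define
\[
\tau=t_0-t,\qquad G=\Gamma(x-x_0,\tau),\qquad \zeta=(1-\ep^2|x-x_0|^2)_+ .
\]
The cutoff $\zeta$ has compact support in $\Omega$, and \eqref{gauss} gives
\begin{equation}\label{cut}
|\nabla\zeta|\le2\ep,\qquad \int|\nabla\zeta||\nabla G|\le2d\ep^2,\qquad \int(1-\zeta)G\le2d\ep^2\tau .
\end{equation}
The moving level is
\[
c(t)=l-h(t),\qquad h(t)=(l-k)\Big(\frac{\tau}{1+t_0}\Big)^\alpha .
\]
It rises from $k$ to $l$ with speed $c'=\alpha h/\tau$. Let
\[
f(s,c)=\int_c^s(\Phi(\xi)-\Phi(c))_+\,d\xi,\qquad z=(\Phi(w)-\Phi(c))_+,\qquad E(t)=2\int f(w,c)\,\zeta^2G,
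\]
and define $S,N,D$ by \eqref{SND} with $y=\zeta z$. We abbreviate $f(w,c)$ to $f$. From $0\le\Phi'\le1$ and \eqref{lambda} we get
\begin{equation}\label{compare}
z^2\le2f\le(w-c)_+^2\le\lambda^{-2}z^2,\qquad\text{and so}\qquad N^2\le E\le\lambda^{-2}N^2 .
\end{equation}
For the first inequality, note that $z^2/2$ is obtained by inserting the factor $\Phi'(\xi)$ in the integral that defines $f$. Also, $0\le z\le1$, and $E$ is continuous on $[-1,t_0)$.

\begin{proposition}\label{energy}
If $\ep$ is small, depending only on $d,p,q,k,l,\lambda$, then in distributions on $(-1,t_0)$
\begin{equation}\label{EE}
\frac12E'+\frac12D+\frac{\lambda\alpha h}{\tau}\,S\le\frac{d(1-\lambda)}{\tau}\,E+g\,(h^2+E),
\end{equation}
where $g=g(t)\ge0$ and $\int_{-1}^{t_0}g\,dt\le C\ep^2$.
\end{proposition}

\begin{proof}
Let $\phi=\zeta^2G$. We have $\partial_sf(w,c)=z$, $\partial_cf(w,c)=-\Phi'(c)(w-c)_+$ and $G_t=-\Delta G$. Testing \eqref{w} with $z\phi$ therefore gives
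\begin{equation}\label{test}
\begin{split}
\frac12E'&\le-\int f\zeta^2\Delta G-\int\nabla z\cdot\nabla(z\phi)-c'\Phi'(c)\int(w-c)_+\phi-\int F\cdot\nabla(z\phi)\\
&=:I+II+III+IV .
\end{split}
\end{equation}
To justify this we use the convexity of $f$ in its first variable, as in \cite{AL}. For small $\delta>0$ and almost every $t$,
\begin{align*}
\int\big[f(w(t),c(t))-f(w(t-\delta),c(t))\big]\phi(t)&\le\int\big(w(t)-w(t-\delta)\big)(z\phi)(t)\\
&=-\int_{t-\delta}^t\int\big(\nabla\Phi(w)+F\big)(t')\cdot\nabla(z\phi)(t)\,dx\,dt' .
\end{align*}
The left side equals
\[
\frac12\big(E(t)-E(t-\delta)\big)-\int_{t-\delta}^t\int\partial_{t'}\big[f(w(t-\delta),c(t'))\,\phi(t')\big]\,dx\,dt' .
\]
Divide by $\delta$, integrate over a compact interval of times $t$, and let $\delta\to0$. Since $w\in C_tL^1_x$ and $\nabla\Phi(w)+F\in L^2$, we obtain \eqref{test}.

\smallskip
\emph{The diffusion.} We have $\nabla z\cdot\nabla(z\zeta^2)=|\nabla y|^2-z^2|\nabla\zeta|^2$ and $z\zeta^2\nabla z=\frac12\nabla(y^2)-z^2\zeta\nabla\zeta$. An integration by parts gives
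\[
I+II=-D-\int\big(f-\tfrac12z^2\big)\zeta^2\Delta G+\int z^2\big(|\nabla\zeta|^2G+\zeta\nabla\zeta\cdot\nabla G\big).
\]
Now $f-\frac12z^2\ge0$ and $-\Delta G\le\frac d{2\tau}G$. Hence, by \eqref{cut} and \eqref{compare},
\begin{equation}\label{diffusion}
I+II\le-D+\frac d{4\tau}(E-N^2)+C\ep^2\le-D+\frac{d(1-\lambda)}{2\tau}E+C\ep^2 .
\end{equation}

\smallskip
\emph{The moving level.} By \eqref{compare} and \eqref{cut}, $\int(w-c)_+\phi\ge\int y\zeta G\ge S-2d\ep^2\tau$. Therefore
\begin{equation}\label{level}
III\le-\frac{\lambda\alpha h}\tau\,S+C\ep^2 .
\end{equation}

\smallskip
\emph{The drift.} If $\sigma>0$, put $\tilde F=F$. If $\sigma=0$, put $\tilde F=(w-c)_+b$. In both cases $IV=-\int\tilde F\cdot\nabla(z\phi)$. Indeed, in the second case $\int b\cdot\nabla(z\phi)=0$, and $\nabla(z\phi)$ vanishes almost everywhere on $\{w\le c\}$. Set
\[
P=\int|\tilde F|^2\phi,\qquad H=\int\frac{|\nabla(yG)|^2}{G}=D+\frac d{2\tau}N^2 .
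\]
The last identity follows by expanding the square, integrating the cross term by parts and using \eqref{gauss}. Since $\nabla(z\phi)=\zeta\nabla(yG)+\zeta zG\nabla\zeta$, the Cauchy--Schwarz inequality gives
\[
IV\le P^{1/2}\big(H^{1/2}+2\ep\big)\le\frac{1-\lambda}4H+CP+\ep^2 .
\]
We claim that
\begin{equation}\label{P}
P\le C\ep^2H+g_1(h^2+E),\qquad g_1\ge0,\qquad \int_{-1}^{t_0}g_1\,dt\le C\ep^2 .
\end{equation}

Let $\sigma>0$. H\"older's inequality in space gives $P\le C\tau^{-d/q}\|F(t)\|_q^2$. Take $g_1$ to be this bound divided by $h^2$. H\"older's inequality in time gives $\int g_1\,dt\le C\ep^2$, because $2\alpha+\frac dq<1-\frac2p$.

Let $\sigma=0$, and put $Z=y\sqrt G$. Then $\|Z\|_2=N$. Moreover $2\nabla Z=\sqrt G\,\nabla y+\nabla(yG)/\sqrt G$, so $\|\nabla Z\|_2^2\le H$. By \eqref{compare} and Theorem \ref{GN}, in which now $d/q=1-2/p$,
\[
P\le\lambda^{-2}\int|b|^2Z^2\le C\|b(t)\|_q^2\,N^{4/p}H^{1-2/p}\le C\ep^2\big(H+\psi N^2\big).
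\]
Here $\psi=(\|b(t)\|_q/\ep)^p$ if $p<\infty$, by Young's inequality, and $\psi=0$ if $p=\infty$. Since $\int\psi\,dt\le1$, we may take $g_1=C\ep^2\psi$. This proves \eqref{P}.

For small $\ep$ it follows that
\[
IV\le\frac{1-\lambda}2H+Cg_1(h^2+E)+\ep^2\le\frac12D+\frac{d(1-\lambda)}{4\tau}E+Cg_1(h^2+E)+\ep^2 .
\]
Adding this to \eqref{diffusion} and \eqref{level} gives \eqref{EE} with $g=Cg_1+C\ep^2h^{-2}$. The function $h^{-2}$ has bounded integral because $2\alpha\le\frac12$.
\end{proof}

\subsection{Pointwise bound}

Define
\[
a=\frac1{\lambda^2}\Big(1+\frac{d(1-\lambda)}\alpha\Big),\qquad \kappa(\lambda)=\lambda e^{1-a}.
\]
We shall use two properties of $\kappa$: it lies in $(0,1)$, and $\kappa(\lambda)\to1$ as $\lambda\to1$.

\begin{proposition}\label{pointwise}
Let $\nu>0$ satisfy
\begin{equation}\label{gap}
(1-k)\sqrt\nu<\kappa(\lambda)\,(l-k).
\end{equation}
If $\ep$ is small, depending only on $d,p,q,k,l,\lambda,\nu$, then
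\[
\gamma\big(\{x\in\Omega:w(x,-1)>k\}\big)\le\nu\quad\Longrightarrow\quad w\le l\ \text{ a.e. in }Q_\ep .
\]
\end{proposition}

\begin{proof}
Fix a vertex $(x_0,t_0)\in Q_\ep$, and write $\kappa=\kappa(\lambda)$ and $Y=E/h^2$. We use \eqref{EE} together with $E\le\lambda^{-2}N^2$ and $\alpha\le\frac14$, and then \eqref{LSI}:
\begin{align*}
\frac{h^2}2Y'=\frac12E'+\frac\alpha\tau E&\le\frac\alpha\tau\big(aN^2-2\tau D-\lambda hS\big)+g\,(h^2+E)\\
&\le\frac{\alpha e^{a-1}}\tau\,S\,(N-\kappa h)+g\,(h^2+E).
\end{align*}
Since $N^2\le E$, this shows that $Y'\le4g$ on any interval where $Y\le\kappa^2$.

At $t=-1$ we have $c=k$ and $h=l-k$, and $G$ is within $C\ep$ of $\Gamma(\cdot,1)$ in $L^1$. So \eqref{compare} and \eqref{gap} give, for small $\ep$,
\[
Y(-1)+4\int_{-1}^{t_0}g\,dt\le\frac{(1-k)^2}{(l-k)^2}\,\nu+C\ep<\kappa^2 .
\]
The continuous function $Y$ therefore never reaches $\kappa^2$, and $E\le h^2$ on $[-1,t_0)$.

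Let $W=(w-l)_+^2$, extended by zero outside $\Omega$. As $c\le l$, \eqref{compare} and \eqref{cut} give
\[
\int W(x,t)\,\Gamma(x-x_0,t_0-t)\,dx\le\lambda^{-2}h^2+4d\ep^2\tau\longrightarrow0\qquad\text{as }t\uparrow t_0 ,
\]
for every $x_0\in K_\ep$. As a function of $x_0$, the left side converges in $L^1$ to $W(\cdot,t_0)$, because $W\in C_tL^1_x$. Hence $W(\cdot,t_0)=0$ almost everywhere in $K_\ep$, for every $t_0\in(-\ep^2,0]$.
\end{proof}

\section{Subcritical regime}\label{S4}

Proposition \ref{alternatives} and Lemma \ref{step} below hold for all $\sigma\ge0$, and will be used again in Section \ref{S5}.

\subsection{The two alternatives}

\begin{proposition}\label{alternatives}
There are $\ep,\delta\in(0,\frac14]$, depending only on $m,d,p,q$, with the following property. If $w$ is an $\ep$-solution and $\Phi'(s)\ge s^{m-1}$ on $[0,1]$, then either $w\ge\delta$ in $Q_\ep$ or $w\le1-\delta$ in $Q_\ep$.
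\end{proposition}

\begin{proof}
Let $\nu_0=\kappa(8^{-m})^2/16$. Choose $k\in(\frac12,1)$ so close to $1$ that $\kappa(k^m)>\sqrt{1-\nu_0}$. Then choose $l\in(k,1)$ so close to $1$ that
\[
(1-k)\sqrt{1-\nu_0}<\kappa(k^m)\,(l-k).
\]
Put $\delta=\min\{\frac14,1-l\}$, and take $\ep$ small enough for the two applications of Proposition \ref{pointwise} below.

\emph{First alternative: $\gamma(\{x\in\Omega:w(x,-1)<\frac12\})\le\nu_0$.} We apply Proposition \ref{pointwise} to $1-w$, with the levels $\frac12$ and $\frac34$, and with $\lambda=8^{-m}$ and $\nu=\nu_0$. Condition \eqref{gap} holds by the choice of $\nu_0$. To check \eqref{lambda}, let $c\le\frac34$ and $c\le s\le1$. The left half of $[c,s]$ lies in $[0,\frac78]$, and there the new nonlinearity has derivative $\Phi'(1-\xi)\ge8^{1-m}$. Its increment over $[c,s]$ is thus at least $8^{-m}(s-c)$. We conclude that $w\ge\frac14$ in $Q_\ep$.

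\emph{Second alternative: the first one fails.} Then $\gamma(\{x\in\Omega:w(x,-1)>k\})\le1-\nu_0$. Since $\Phi'\ge k^m$ on $[k,1]$, Proposition \ref{pointwise} applies to $w$ with the levels $k$ and $l$, and with $\lambda=k^m$ and $\nu=1-\nu_0$. It gives $w\le l$ in $Q_\ep$.
\end{proof}

\subsection{Proof of H\"older continuity}\label{S42}

Let $u$ be a bounded nonnegative weak solution of \eqref{PME}. Fix a point of $Q_{1/2}$ and translate it to the origin, so that $u$ is defined in $Q_{1/2}$. Take $\ep,\delta$ from Proposition \ref{alternatives}. Fix $\eta=\eta(m,d,p,q)>0$ with
\begin{equation}\label{eta}
\eta\le\tfrac12\ep^2(1-\delta)^m,\qquad\text{and also}\quad \eta^\sigma\le(1-\delta)^m\quad\text{if }\sigma>0 .
\end{equation}
For $0<R\le\frac12$ put
\[
M_0=\max\{1,\|u\|_\infty\},\qquad \omega_n=(1-\delta)^nM_0,\qquad r_n=\tfrac12\ep R\,\eta^n .
\]
Given a number $M_n\in[\omega_n,M_0]$, define
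\[
\theta_n=\frac1{mM_n^{m-1}},\qquad \mathcal C_n=K_{2r_n/\ep}\times[-\theta_nr_n^2,0],\qquad \Lambda_n=\theta_n^{1-1/p}\,r_n^\sigma\,\|B\|_{L^p_tL^q_x(Q_R)} ,
\]
and consider the statement
\begin{equation}\tag{$*_n$}
\mathcal C_n\subset Q_R\qquad\text{and}\qquad M_n-\omega_n\le u\le M_n\ \text{ in }\mathcal C_n .
\end{equation}
It holds for $n=0$.

\begin{lemma}\label{step}
Assume $(*_n)$. Assume also that either $\sigma>0$ and $\Lambda_nM_n/\omega_n\le\ep$, or $\sigma=0$, $\nabla\cdot B=0$ and $\Lambda_n\le\ep$. Then $(*_{n+1})$ holds for some $M_{n+1}\in[\omega_{n+1},M_n]$.
\end{lemma}

\begin{proof}
Drop the index $n$, and put
\[
w(x,t)=\frac{u(rx,\theta r^2t)-M+\omega}{\omega},\qquad b(x,t)=\theta r\,B(rx,\theta r^2t),\qquad \Phi(s)=\frac\theta\omega\,(M-\omega+\omega s)^m .
\]
Then $w$ solves \eqref{w} with $\mu=M/\omega-1$. We have $0\le w+\mu\le M/\omega$ and $\|b\|_{p,q}\le\Lambda$. Since $\omega\le M$,
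\[
s^{m-1}\le\Phi'(s)=\Big(1-\frac\omega M(1-s)\Big)^{m-1}\le1 .
\]
So $w$ is an $\ep$-solution to which Proposition \ref{alternatives} applies. Set $M_{n+1}=M$ if $w\ge\delta$ in $Q_\ep$, and $M_{n+1}=M-\delta\omega$ otherwise. In both cases
\[
M_{n+1}-\omega_{n+1}\le u\le M_{n+1}\qquad\text{in }K_{\ep r}\times(-\ep^2\theta r^2,0].
\]
Moreover $M_{n+1}\ge(1-\delta)M\ge\omega_{n+1}$, so $\theta_{n+1}\le(1-\delta)^{1-m}\theta$. By \eqref{eta}, the last cylinder contains $\mathcal C_{n+1}$.
\end{proof}

Since $\theta_0\le\theta_n$ and $\theta_0\le1$, the cylinder $\mathcal C_n$ contains $Q_{s_n}$, where $s_n=\sqrt{\theta_0}\,r_n$. Let $\beta=\log(1-\delta)/\log\eta\in(0,1)$. If $(*_n)$ holds and $s_{n+1}<r\le s_n$, then $\osc_{Q_r}u\le\omega_n$, and therefore
\begin{equation}\label{osc}
\osc_{Q_r}u\le C\,(r/R)^\beta,\qquad C=C(m,d,p,q,M_0).
\end{equation}
For $s_0<r\le R$, the same bound follows from $0\le u\le M_0$.

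\begin{proof}[Proof of Theorem \ref{thmA}]
Choose $R\le\frac12$ with $R^\sigma\|B\|_{p,q}\le\ep$. Whenever $M_n$ is defined, we have $M_n/\omega_n\le(1-\delta)^{-n}$ and $\theta_n\le(1-\delta)^{-(m-1)n}$. So, by \eqref{eta},
\[
\Lambda_nM_n/\omega_n\le\big((1-\delta)^{-m}\eta^\sigma\big)^nR^\sigma\|B\|_{p,q}\le\ep .
\]
By Lemma \ref{step} and induction, $(*_n)$ holds for all $n$. Hence \eqref{osc} holds for all $r\le R$, at every vertex in $Q_{1/2}$. Two interior Lebesgue points of $u$ in $Q_{1/2}$, at parabolic distance $r$, lie in the interior of a cylinder of radius $2r$ with such a vertex. The theorem follows.
\end{proof}

The constants can be taken uniform for $m$ in a bounded interval $[1,m_0]$. It suffices to use $m_0$ in Proposition \ref{alternatives} and in \eqref{eta}, since $s^{m-1}\ge s^{m_0-1}$ on $[0,1]$.

\section{Critical case}\label{S5}

\subsection{Uniform continuity}

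Theorem \ref{thmB}(a) follows from the next statement. We take $R=\sqrt r$ if $m>1$, and a fixed small $R$ if $m=1$.

\begin{theorem}\label{critical}
Let $\sigma=0$ and $\nabla\cdot B=0$, and put $\chi=(m-1)(1-\frac1p)$. Let $u$ be a bounded nonnegative weak solution of \eqref{PME}. Let $0<r\le R\le\frac12$, and let $Q=(x_0,t_0)+Q_r$ with $(x_0,t_0)\in Q_{1/2}$. If $m>1$, then
\[
\text{either}\quad \osc_Qu\le C(r/R)^\beta\qquad\text{or}\qquad \sup_Qu\le C\varrho_B(R)^{1/\chi}.
\]
If $m=1$, the first bound holds whenever $\varrho_B(R)\le\ep$. Here $\ep,\beta>0$ depend only on $m,d,p,q$, and $C$ depends also on $\|u\|_\infty$.
\end{theorem}

\begin{proof}
We use the construction of Section \ref{S42}. We may assume that $s_{j+1}<r\le s_j$ for some $j\ge0$. Now $\Lambda_n\le M_n^{-\chi}\varrho_B(R)$, so Lemma \ref{step} applies as long as $\varrho_B(R)\le\ep M_n^\chi$. If the induction reaches $(*_j)$, we have \eqref{osc}. This is always the case when $m=1$ and $\varrho_B(R)\le\ep$. If $m>1$ and the induction stops at some $n<j$, then $Q_r\subset\mathcal C_n$, and there $u\le M_n<(\varrho_B(R)/\ep)^{1/\chi}$.
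\end{proof}

\begin{remark}\label{rate}
Let $m>1$ and $r\le\frac14$. Since $\chi\le m-1$ and $u$ is bounded, Theorem \ref{critical} gives
\[
\osc_Qu\le C\max\big\{r^{\beta/2},\,\varrho_B(\sqrt r)^{1/\chi}\big\},\qquad
\osc_Qu^m\le C\max\big\{r^{\beta/2},\,\varrho_B(\sqrt r)^{\frac m{m-1}}\big\}.
\]
The second bound is the rate derived for $v=u^m$ in \cite[Section 5.2]{HZ}. Formula (5.2) of \cite{HZ} states the exponent $\frac m{m-1}$ for $u$ itself. That rate is not part of Theorem \ref{thmB}, and we do not claim it. In fact, for $(p,q)=(\infty,d)$ it cannot hold with constants independent of $B$. To see this, apply it to $h\,u(x,h^{m-1}t)$, whose drift is $h^{m-1}B$, with $h$ a small positive power of $r$. The result is a H\"older bound for $u$ that depends on $B$ only through its $L^d$ norm, which \cite[Theorem 1.3]{KZ} excludes for $d=3$.
\end{remark}

\subsection{Loss of uniform continuity}

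As in \cite{KZ,HZ}, we use logarithmic profiles with zero flux. Keeping the profile away from zero lets one formula cover every $m\ge1$.

\begin{proof}[Proof of Theorem \ref{thmB}(b)]
For $n\ge2$ put
\[
u_n(x)=1+\min\Big\{1,\ \frac1n\Big(\log\frac1{n|x|}\Big)_+\Big\},\qquad B_n=-\frac{\nabla u_n^m}{u_n}.
\]
Each $u_n$ is Lipschitz, $1\le u_n\le2$, and $\nabla u_n^m+B_nu_n=0$. So $u_n$ is a stationary solution. Since $u_n(0)=2$ and $u_n=1$ for $|x|\ge1/n$, the $u_n$ have no common modulus of continuity. On the other hand,
\[
\int_{\R^d}|B_n|^d\le C\int_{e^{-n}/n<|x|<1/n}\frac{dx}{(n|x|)^d}=Cn^{1-d}\longrightarrow0 .
\]
Each $B_n$ is bounded, so $\varrho_{B_n}(r)\to0$ as $r\to0$ for every fixed $n$. Together with $\|B_n\|_d\to0$, this shows that $\sup_n\varrho_{B_n}(r)\to0$ as $r\to0$. This supremum is the required modulus.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} H. W. Alt and S. Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. \textbf{183} (1983).

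\bibitem{Black} T. Black, \emph{Refining H\"older regularity theory in degenerate drift-diffusion equations}, arXiv:2410.03307.

\bibitem{CHKK} Y.-S. Chung, S. Hwang, K. Kang and J. Kim, \emph{H\"older continuity of Keller--Segel equations of porous medium type coupled to fluid equations}, J. Differential Equations \textbf{263} (2017).

\bibitem{DS} E. B. Davies and B. Simon, \emph{Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians}, J. Funct. Anal. \textbf{59} (1984).

\bibitem{DB} E. DiBenedetto, \emph{Continuity of weak solutions to a general porous medium equation}, Indiana Univ. Math. J. \textbf{32} (1983).

\bibitem{DF} E. DiBenedetto and A. Friedman, \emph{H\"older estimates for nonlinear degenerate parabolic systems}, J. Reine Angew. Math. \textbf{357} (1985).

\bibitem{GSV} U. Gianazza, M. Surnachev and V. Vespri, \emph{A new proof of the H\"older continuity of solutions to $p$-Laplace type parabolic equations}, Adv. Calc. Var. \textbf{3} (2010).

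\bibitem{Gross} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975).

\bibitem{HZ} S. Hwang and Y. P. Zhang, \emph{Continuity results for degenerate diffusion equations with $L^p_tL^q_x$ drifts}, arXiv:1906.04961. Numbering refers to the June 2019 preprint.

\bibitem{KZ} I. Kim and Y. P. Zhang, \emph{Regularity properties of degenerate diffusion equations with drifts}, SIAM J. Math. Anal. \textbf{50} (2018); arXiv:1711.11143.

\bibitem{Liao} N. Liao, \emph{A unified approach to the H\"older regularity of solutions to degenerate and singular parabolic equations}, J. Differential Equations \textbf{268} (2020).

\bibitem{Lieberman} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958).

\bibitem{NU} A. I. Nazarov and N. N. Ural'tseva, \emph{The Harnack inequality and related properties for solutions of elliptic and parabolic equations with divergence-free lower-order coefficients}, St. Petersburg Math. J. \textbf{23} (2012).

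\bibitem{Nirenberg} L. Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959).

\bibitem{OS} Z. Ouyang and L. Silvestre, \emph{Conditional $L^\infty$ estimates for the non-cutoff Boltzmann equation in a bounded domain}, arXiv:2305.02392.

\bibitem{Struwe} M. Struwe, \emph{On the evolution of harmonic maps in higher dimensions}, J. Differential Geom. \textbf{28} (1988).

\bibitem{Tilli} P. Tilli, \emph{Remarks on the H\"older continuity of solutions to elliptic equations in divergence form}, Calc. Var. Partial Differential Equations \textbf{25} (2006).

\end{thebibliography}

\end{document}
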